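\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Cs}{\mbox{${\rm C}^*$}}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{defi}[lemma]{DEFINITION}
\newtheorem{prop}[lemma]{PROPOSITION}
\newtheorem{theo}[lemma]{THEOREM}
\newtheorem{cor}[lemma]{COROLLARY}
\newenvironment{proof}{\noindent{\bf Proof: }}{$\Box$\par\medskip}
\newcommand{\rem}[1]{\medskip\noindent{\sl #1} }

\title{Existence of \Cs-norms on algebraic tensor products over $C(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ and $B$ be $C(X)$-algebras over a compact Hausdorff space $X$. If $X$ is
metrizable, or if $A$ and $B$ are separable, we prove that
$A\otimes_{alg,C(X)}B$ carries a \Cs-norm if and only if $X$ is a finite union of
locally closed sets over each of which $A$ or $B$ is continuous. This answers a
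question of Elliott. Without any countability assumption, we determine which
tensors vanish in $A\otimes_{alg,C(X)}B$, and we show that a \Cs-norm exists for
all $A$ and $B$ exactly when $X$ is scattered of finite height.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The algebraic tensor product of two \Cs-algebras over $\C$ always carries
\Cs-norms, and by a theorem of Takesaki \cite{ta} the spatial norm is the
smallest of them. For the $C(X)$-algebras of Kasparov \cite{ka}, where the tensor
product is taken over $C(X)$, E.~Blanchard showed in \cite{bl} that the existence
of a \Cs-norm depends on the comparison of two ideals.

\begin{defi} {\rm (\cite{bl})} Let $A$ and $B$ be $C(X)$-algebras. In
$A\otimes_{alg}B$, let $\cI(A,B)$ be the linear span of the tensors
$fa\otimes b-a\otimes fb$ with $f\in C(X)$, and let $\cJ(A,B)$ be the
intersection of the kernels of the maps onto $A_x\otimes_{alg}B_x$, $x\in X$.
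We put $A\otimes_{alg,C(X)}B=(A\otimes_{alg}B)/\cI(A,B)$.
\end{defi}

These are involutive ideals, and $\cI(A,B)\subset\cJ(A,B)$. Blanchard proved that
a \Cs-semi-norm which vanishes on $\cI(A,B)$ vanishes on $\cJ(A,B)$, and that the
quotient by $\cJ(A,B)$ has a smallest and a largest \Cs-norm (\cite{bl},
propositions 2.2, 2.4 and 2.9). Thus $A\otimes_{alg,C(X)}B$ has a \Cs-norm if and
only if the two ideals are equal. The question of when this happens is attributed
in \cite{bl} to G.A.~Elliott.

Equality is established in \cite{bl} when $A$ is a continuous field, and more
generally when $A$ is continuous off a finite set. The same article contains an
example over $[0,1]$ where it fails. Giordano and Mingo \cite{gm} considered the
case where $C(X)$ is a von Neumann algebra. More recently, Chirvasitu \cite{ch}
computed the algebraic tensor product over $C(X)$ for topologically finitely
generated continuous Banach bundles. To our knowledge, no condition which is both
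necessary and sufficient has been given.

\medskip
The purpose of this article is to give one. Suppose that $X$ is countably tight
(for instance metrizable), or that $A$ and $B$ are separable. Our main result,
theorem \ref{main}, states that
\begin{quote}
{\it $\cI(A,B)=\cJ(A,B)$ if and only if $X$ is a finite union of locally closed
sets over each of which at least one of $A$ and $B$ is continuous.}
\end{quote}
The condition is sufficient for all $X$, $A$ and $B$.

We begin by describing the elements of $\cI(A,B)$ in terms of the fibres, with no
hypothesis on $X$, $A$ or $B$ (proposition \ref{crit}). The main result is
deduced from this description in section \ref{pairs}. In section \ref{bases} we
prove that equality holds for all pairs of $C(X)$-algebras if and only if some
finite Cantor--Bendixson derivative of $X$ is empty. This corrects a statement of
\cite{bl} about von Neumann algebras. Section \ref{sharp} shows that the
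countability assumptions of the main result cannot be removed. Outside their
range, proposition \ref{crit} is the only exact criterion that we obtain.

\section{Preliminaries}

Throughout, $X$ is a compact Hausdorff space. A $C(X)$-algebra is a \Cs-algebra
$A$ together with a unital morphism of $C(X)$ into the centre of $M(A)$. Its
fibre $A_x$ is the quotient by the closed ideal generated by the $fa$ with
$f(x)=0$, and $a_x$ is the class of $a$ in $A_x$. We use the following facts
(\cite{bl}, section 1): $(fa)_x=f(x)a_x$, the function $x\mapsto\|a_x\|$ is upper
semi-continuous, and
\begin{equation}\label{norms}
\|a\|=\sup_{x\in X}\|a_x\|,\qquad
\|a_x\|=\inf_{f\in C(X)}\|(1-f+f(x))a\|.
\end{equation}
We call $S(a)=\{x\in X: a_x\neq0\}$ the {\it support} of $a$; no closure is
taken. An elementary tensor $a\otimes b$ lies in $\cJ(A,B)$ if and only if
$S(a)\cap S(b)=\emptyset$.

\begin{lemma}\label{cohen}
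Let $F\subset X$ be closed, and let $a_1,\dots,a_n\in A$ and $b_1,\dots,b_n\in B$
vanish at every point of $F$. Then there are $g\in C(X)$ vanishing on $F$,
$a_i'\in A$ and $b_i'\in B$ such that $a_i=ga_i'$ and $b_i=gb_i'$ for all $i$.
\end{lemma}
\begin{proof}
Put $e=(a_1,\dots,a_n,b_1,\dots,b_n)\in E=A^n\oplus B^n$. For $\varepsilon>0$,
the set where $\|e_x\|\geq\varepsilon$ is compact and misses $F$. If
$0\leq f\leq1$ equals $1$ on this set and $0$ on $F$, then
$\|e-fe\|\leq\varepsilon$ by (\ref{norms}). So $e$ lies in the closure of
$\{ge':g\in C_0(X\setminus F),\ e'\in E\}$. This set is closed by the
Cohen--Hewitt factorization theorem (\cite{hr}, theorem 32.22).
\end{proof}

\begin{defi}
A subset of $X$ is constructible if it belongs to the Boolean algebra generated
by the closed sets, that is, if it is a finite union of locally closed sets.

A stratification of $X$ is a finite sequence of closed sets
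$X=F_0\supset F_1\supset\dots\supset F_r=\emptyset$. Its strata are the sets
$F_k\setminus F_{k+1}$.

A map defined on $X$ is piecewise continuous if its restriction to each stratum
of some stratification is continuous.
\end{defi}

Any finitely many constructible sets are unions of strata of a single
stratification. It suffices to see this for closed sets $C_1,\dots,C_m$. List the
subsets $\sigma_0,\sigma_1,\dots$ of $\{1,\dots,m\}$ by non-decreasing
cardinality and put $F_k=\bigcup_{l\geq k}\bigcap_{i\in\sigma_l}C_i$. Then
$F_k\setminus F_{k+1}$ consists of the $x$ such that $\{i:x\in C_i\}=\sigma_k$.
In particular, a map is piecewise continuous as soon as its restriction to each
member of a finite constructible cover of $X$ is continuous.

Projections in a Hilbert space are always understood to be orthogonal.

\begin{lemma}\label{rank}
Let $\Phi(x)$ be a family of linear maps between two fixed finite-dimensional
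Hilbert spaces. The projections onto the kernel and onto the range of $\Phi(x)$
are continuous on every subset of $X$ on which $\Phi$ is continuous with locally
constant rank. They are piecewise continuous if $\Phi$ is piecewise continuous.
\end{lemma}
\begin{proof}
In the first case, the non-zero eigenvalues of $\Phi^*\Phi$ and $\Phi\Phi^*$ are
locally bounded away from $0$, so both projections are locally given by
continuous functional calculus. In the second case, the points of a stratum where
the rank is at most $d$ form a relatively closed set. Each stratum therefore
splits into finitely many constructible sets on which the rank is constant.
\end{proof}

The next notion detects pairs of sets which cannot be separated constructibly. It
is the finite case of a classical device which goes back to Hausdorff; compare
the separation rank in \cite{kl}.

\begin{defi}
Let $S,T\subset X$ be disjoint. A chain of length $k$ for $(S,T)$ is a sequence
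$E_0,\dots,E_k$ of non-empty sets such that $E_{i+1}\subset\overline{E_i}$ for
$i<k$, and which are contained alternately in $S$ and in $T$, starting with
either one.
\end{defi}

\begin{lemma}\label{chain}
If $(S,T)$ has arbitrarily long chains, then no constructible set contains $S$
and misses $T$.
\end{lemma}
\begin{proof}
Otherwise there is a stratification $(F_i)_{0\leq i\leq r}$ of which no stratum
meets both $S$ and $T$. Take a chain $E_0,\dots,E_r$. We show by induction that
$E_i\subset F_i$, which is absurd for $i=r$. If $E_i\subset F_i$, then
$E_{i+1}\subset F_i$. If $E_{i+1}$ met the open set $X\setminus F_{i+1}$, so would
$E_i$, and the stratum $F_i\setminus F_{i+1}$ would meet both $S$ and $T$.
\end{proof}

\begin{lemma}\label{disj}
Let $D_0\supset D_1\supset\cdots$ be infinite subsets of $X$. There are pairwise
disjoint open sets $W_0,W_1,\dots$ such that $W_k$ meets $D_k$ for every $k$.
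\end{lemma}
\begin{proof}
Choose distinct points $z_l\in D_l$ and an accumulation point $z$ of the set
$\{z_l\}$. Put $V_0=X$. Given an open neighbourhood $V_k$ of $z$, choose $l\geq k$
with $z_l\in V_k\setminus\{z\}$, and then disjoint open subsets $W_k\ni z_l$ and
$V_{k+1}\ni z$ of $V_k$.
\end{proof}

\section{The ideal $\cI(A,B)$}

Let $A$ and $B$ be $C(X)$-algebras. For a row $a=(a_1,\dots,a_n)$ over $A$ and a
column $b=(b_1,\dots,b_n)^t$ over $B$, write $a\odot b=\sum_ia_i\otimes b_i$. If
$\equiv$ denotes congruence modulo $\cI(A,B)$, then
$$aQ\odot b\equiv a\odot Qb\quad\mbox{for all }Q\in M_n(C(X)).$$
To each $x\in X$ we attach two subspaces of $\C^n$:
$$K_x(a)=\{\lambda\in\C^n:a_x\lambda=0\},\qquad
L_x(b)=\{\psi(b_x):\psi\in B_x^*\},$$
where $\psi$ is applied entrywise. Since the slice maps $id\otimes\psi$ separate
the points of $A_x\otimes_{alg}B_x$, we have $a\odot b\in\cJ(A,B)$ if and only if
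$L_x(b)\subset K_x(a)$ for every $x$.

\begin{defi}
A projection $p\in M_n(\C)$ is admissible for $(a,b)$ at $x$ if $a_xp=0$ and
$pb_x=b_x$, or equivalently if $L_x(b)\subset p\,\C^n\subset K_x(a)$. An
admissible field for $(a,b)$ on $U\subset X$ is a map $P:U\to M_n(\C)$ such that
$P(x)$ is an admissible projection at each $x\in U$.
\end{defi}

Thus $a\odot b\in\cJ(A,B)$ if and only if there is an admissible field on $X$.
Matrices of this kind come from theorem III of Murray and von Neumann \cite{mvn}.
Blanchard uses them at finitely many points in \cite{bl}, corollary 3.2, and the
second half of the next proof develops his argument. The first half is in the
spirit of the equational criterion for vanishing in a tensor product of modules.

\begin{prop}\label{crit}
The tensor $a\odot b$ belongs to $\cI(A,B)$ if and only if there is a piecewise
continuous admissible field for $(a,b)$ on $X$.
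\end{prop}
\begin{proof}
Suppose first that
$a\odot b=\sum_{l=1}^m(f_lc_l\otimes d_l-c_l\otimes f_ld_l)$. Let $V$ be the
subspace of $\C^n\oplus\C^m\oplus\C^m$ formed by the vectors
$$v(\psi)=\bigl(\psi(b),\,(\psi(d_l))_l,\,(\psi(f_ld_l))_l\bigr),
\qquad\psi\in B^*.$$
Applying $id\otimes\psi$ to our identity gives
\begin{equation}\label{slice}
a\beta=\sum_l(\delta_lf_l-\delta'_l)c_l\quad
\mbox{for all }(\beta,\delta,\delta')\in V.
\end{equation}
Define $\Phi(x):V\to\C^m$ by
$\Phi(x)(\beta,\delta,\delta')=(\delta_lf_l(x)-\delta_l')_l$. Let $\pi:V\to\C^n$
be the first coordinate, and let $P(x)$ be the projection onto
$\pi(\ker\Phi(x))$. Evaluating (\ref{slice}) at $x$ shows that
$\pi(\ker\Phi(x))\subset K_x(a)$. If $\psi$ factors through $B_x$, then
$v(\psi)\in\ker\Phi(x)$, so $L_x(b)\subset\pi(\ker\Phi(x))$. Hence $P$ is
admissible. By lemma \ref{rank}, the projection $R(x)$ onto $\ker\Phi(x)$ is
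piecewise continuous, and so is the projection $P(x)$ onto the range of
$\pi R(x)$.

\medskip
For the converse, fix a stratification $(F_k)_{0\leq k\leq r}$. We prove the
following assertion by induction on $k$, for rows and columns of all sizes.
\begin{quote}
$(H_k)$ Let $f\in C(X)$ vanish on $F_k$. Suppose that $(a,b)$ has an admissible
field $P$ on $U=\{f\neq0\}$ which is continuous on the intersection of $U$ with
each stratum. Then $fa\odot b\equiv0$.
\end{quote}
The assertion $(H_0)$ is trivial, and $(H_r)$ with $f=1$ is what we want.

Assume $(H_k)$, and let $f,a,b,P$ be as in $(H_{k+1})$. Write $f=uh$, where
$h=|f|^{1/2}$ and $u\in C(X)$ has the same zeros as $f$. Extend $hP$ by $0$
outside $U$. Its restriction to $F_k$ is continuous, because $P$ is bounded and
$U\cap F_k$ is a relatively open subset of $F_k$ contained in one stratum. By
Tietze's theorem, this restriction extends to some $Q\in M_n(C(X))$.

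The entries of $aQ$ and of $(h-Q)b$ vanish at every point of $F_k$. By lemma
\ref{cohen} we may write $aQ=ga'$ and $(h-Q)b=gb'$, where $g\in C(X)$ vanishes on
$F_k$. Put $\tilde a=(a',a)$ and $\tilde b=\binom{b}{b'}$, both of size $2n$.
Then
$$ha\odot b\equiv aQ\odot b+a\odot(h-Q)b\equiv g\tilde a\odot\tilde b,$$
and therefore $fa\odot b\equiv ug\,\tilde a\odot\tilde b$.

It remains to check that $(H_k)$ applies to $ug$, $\tilde a$ and $\tilde b$. The
function $ug$ vanishes on $F_k$. For $x$ in $\tilde U=\{ug\neq0\}\subset U$,
consider the injective linear map
$$\Psi(x)=\begin{pmatrix}1\\ g(x)^{-1}(h(x)-Q(x))\end{pmatrix}:\C^n\to\C^{2n}.$$
Since $a'_x=g(x)^{-1}a_xQ(x)$ and $b'_x=g(x)^{-1}(h(x)-Q(x))b_x$, we have
$$\tilde a_x\Psi(x)P(x)=\frac{h(x)}{g(x)}\,a_xP(x)=0,\qquad
\tilde b_x=\Psi(x)b_x=\Psi(x)P(x)b_x.$$
So the projection $\tilde P(x)$ onto the range of $\Psi(x)P(x)$ is admissible for
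$(\tilde a,\tilde b)$ at $x$. On the intersection of $\tilde U$ with a stratum,
$\Psi P$ is continuous and has the same rank as $P$, which is locally constant.
By lemma \ref{rank}, $\tilde P$ is continuous there.
\end{proof}

\begin{cor}\label{elem}
An elementary tensor $a\otimes b$ belongs to $\cI(A,B)$ if and only if some
constructible set contains $S(a)$ and misses $S(b)$.
\end{cor}
\begin{proof}
For $n=1$, an admissible field is a function $X\to\{0,1\}$ equal to $0$ on $S(a)$
and to $1$ on $S(b)$. It is piecewise continuous if and only if its zero set is
constructible.
\end{proof}

\begin{cor}\label{sub}
Let $A_0\subset A$ and $B_0\subset B$ be \Cs-subalgebras stable under $C(X)$.
Then $\cI(A_0,B_0)=\cI(A,B)\cap(A_0\otimes_{alg}B_0)$, and likewise for $\cJ$. In
particular, $A_0\otimes_{alg,C(X)}B_0$ embeds in $A\otimes_{alg,C(X)}B$.
\end{cor}
\begin{proof}
By (\ref{norms}), the fibres of $A_0$ and $B_0$ embed in those of $A$ and $B$.
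The admissible fields are therefore the same for both pairs.
\end{proof}

\section{Which pairs admit a \Cs-norm?}\label{pairs}

For $E\subset X$, let $\Delta_A(E)$ be the set of points of $E$ at which the
restriction to $E$ of some function $x\mapsto\|a_x\|$, $a\in A$, is
discontinuous. We say that $A$ is {\it continuous over} $E$ if $\Delta_A(E)$ is
empty.

\begin{defi}
Let $Z\subset X$. The pair $(A,B)$ is tame on $Z$ if $Z$ is covered by finitely
many constructible sets $Y\subset X$ such that, for each of them, $A$ or $B$ is
continuous over $Y\cap Z$. We define a decreasing sequence of closed subsets of
$X$ by
$$D_0(Z)=X,\qquad D_{k+1}(Z)=\overline{\Delta_A(D_k(Z)\cap Z)}\;\cap\;
\overline{\Delta_B(D_k(Z)\cap Z)}.$$
\end{defi}

Recall that a space is {\it countably tight} if every point in the closure of a
subset lies in the closure of a countable part of that subset.

\begin{theo}\label{main}
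Let $A$ and $B$ be $C(X)$-algebras, and consider the following assertions:
\begin{enumerate}
\item $A\otimes_{alg,C(X)}B$ has a \Cs-norm (and then a smallest and a largest
one);
\item $\cI(A,B)=\cJ(A,B)$;
\item $X$ is a finite union of locally closed sets over each of which $A$ or $B$
is continuous;
\item $D_k(X)=\emptyset$ for some integer $k$;
\item every elementary tensor in $\cJ(A,B)$ belongs to $\cI(A,B)$.
\end{enumerate}
One always has $4\Leftrightarrow3\Rightarrow2\Leftrightarrow1$ and
$2\Rightarrow5$. If $X$ is countably tight, all five assertions are equivalent.
If $A$ and $B$ are separable and $X$ is arbitrary, the first four are equivalent.
\end{theo}

The equivalence $1\Leftrightarrow2$ is the result of Blanchard recalled in the
introduction, and $2\Rightarrow5$ is obvious. Assertion 3 says that $(A,B)$ is
tame on $X$, so $3\Leftrightarrow4$ is a case of the next lemma. The remaining
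implications follow from propositions \ref{suff}, \ref{nec} and \ref{sep}.

\begin{lemma}\label{deriv}
The pair $(A,B)$ is tame on $Z$ if and only if $D_k(Z)=\emptyset$ for some $k$.
\end{lemma}
\begin{proof}
Write $D_k=D_k(Z)$. If $D_r=\emptyset$, the locally closed sets
$D_k\setminus\overline{\Delta_A(D_k\cap Z)}$ and
$D_k\setminus\overline{\Delta_B(D_k\cap Z)}$, $k<r$, form a cover of the required
kind.

Conversely, if the pair is tame on $Z$, there is a stratification
$(F_k)_{0\leq k\leq r}$ such that $A$ or $B$ is continuous over each set
$Z\cap(F_k\setminus F_{k+1})$. Suppose that $D_k\subset F_k$. Then $A$ or $B$ is
continuous over the relatively open subset $(D_k\cap Z)\setminus F_{k+1}$ of
$D_k\cap Z$, whence $D_{k+1}\subset F_{k+1}$. By induction, $D_r=\emptyset$.
\end{proof}

\subsection{The sufficiency}

\begin{prop}\label{suff}
If $(A,B)$ is tame on $X$, then $\cI(A,B)=\cJ(A,B)$.
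\end{prop}
\begin{proof}
Let $a\odot b\in\cJ(A,B)$, and split $X$ into finitely many disjoint constructible
sets $Y$ over each of which $A$ or $B$ is continuous. By proposition \ref{crit},
it suffices to find on each $Y$ an admissible field which is continuous on the
members of a finite constructible cover of $Y$.

Suppose that $A$ is continuous over $Y$. The projection $R(x)$ onto $K_x(a)$ is
admissible. The function $(x,\lambda)\mapsto\|a_x\lambda\|$ is continuous on
$Y\times\C^n$, since it is continuous in $x$ and uniformly Lipschitz in
$\lambda$. Let $\mathcal{P}_d$ be the compact space of projections of rank $d$.
Then
$$\Lambda_d=\{(x,p)\in Y\times\mathcal{P}_d:a_xp=0\}$$
is closed in $Y\times\mathcal{P}_d$, so its image $\{x\in Y:\dim K_x(a)\geq d\}$
is closed in $Y$. It follows that $Y_d=\{x\in Y:\dim K_x(a)=d\}$ is constructible.
The graph of $R:Y_d\to\mathcal{P}_d$ is $\Lambda_d\cap(Y_d\times\mathcal{P}_d)$.
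A map into a compact space with closed graph is continuous, so $R$ is continuous
on each $Y_d$.

Suppose now that $B$ is continuous over $Y$. The same argument applies to the
projection $R'(x)$ onto $K_x(b^t)$. The space $L_x(b)$ is the annihilator of
$K_x(b^t)$ for the bilinear form $\sum\lambda_i\mu_i$. Hence the projection onto
$L_x(b)$, which is admissible, is the entrywise complex conjugate of $1-R'(x)$.
\end{proof}

\subsection{The countably tight case}

We say that a Hausdorff space $Z$ has {\it property $(*)$} if every point in the
closure of a set $E\subset Z$ lies in the closure of a countable subset of $E$
which is discrete in the relative topology. This property passes to subspaces,
and first countable spaces clearly have it. Dow, Tkachenko, Tkachuk and Wilson
proved in \cite{dttw} that in a sequential space, and in a countably tight compact
space, every point in the closure of a set lies in the closure of a discrete
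subset of it. As sequential spaces are countably tight, both classes have
property $(*)$.

The implication $5\Rightarrow3$ for countably tight $X$ is therefore the case
$Z=X$ of the following statement.

\begin{prop}\label{nec}
Suppose that every elementary tensor in $\cJ(A,B)$ belongs to $\cI(A,B)$. Then
$(A,B)$ is tame on every subspace $Z\subset X$ with property $(*)$.
\end{prop}
\begin{proof}
Write $D_k=D_k(Z)$, $\Delta_A^k=\Delta_A(D_k\cap Z)$ and
$\Delta_B^k=\Delta_B(D_k\cap Z)$. We first prove by induction the assertion
$(A_k)$ below, together with the assertion $(B_k)$ obtained by exchanging the
roles of the two algebras.
\begin{quote}
$(A_k)$ Let $x\in\Delta_A^k$ and let $W$ be an open neighbourhood of $x$ in $X$.
There are $a\in A$ and $b\in B$ with disjoint supports contained in $W$, and a
chain $E_0,\dots,E_k$ for $(S(a),S(b))$ such that $E_k=\{x\}\subset S(a)$.
\end{quote}

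If $x\in\Delta_A^0$, then $A_x\neq0$ by upper semi-continuity. So for $(A_0)$ we
take $b=0$ and any $a$ with $x\in S(a)\subset W$.

Assume $(B_k)$, and let $x\in\Delta_A^{k+1}\cap W$. By upper semi-continuity,
there are $c\in A$ and $0<t<\|c_x\|$ such that $x$ is in the closure of
$\{y\in D_{k+1}:\|c_y\|<t\}$. Moreover the set $O=\{y\in W:\|c_y\|<t\}$ is open in
$X$. Choose $f\in C(X)$ vanishing outside $W$ with $f(x)=1$, and put
$e=f\,(|c|-t)_+\in A$. Then
$$x\in S(e)\subset W\setminus O.$$

Since $O$ is open and $D_{k+1}\subset\overline{\Delta_B^k}$, the point $x\in Z$
lies in the closure of $O\cap\Delta_B^k\subset Z$. By $(*)$, it lies in the
closure of a countable discrete subset $\{y_1,y_2,\dots\}$ of $O\cap\Delta_B^k$,
enumerated without repetition. The $y_j$ have pairwise disjoint open
neighbourhoods $W_j\subset O$. Indeed, choose open sets $U_j$ with
$y_j\in U_j\subset O$ whose closures contain no other $y_i$, and put
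$W_j=U_j\setminus\bigcup_{i<j}\overline{U_i}$.

Apply $(B_k)$ to $y_j$ and $W_j$. We obtain elements $a_j,b_j$, which we rescale
to have norm at most $2^{-j}$, and a chain $E_0^j,\dots,E_k^j$ with
$E_k^j=\{y_j\}\subset S(b_j)$. Put
$$a=e+\sum_ja_j,\qquad b=\sum_jb_j.$$
The sets $S(e)$, $S(a_j)$, $S(b_j)$ are pairwise disjoint. Hence
$S(a)=S(e)\cup\bigcup_jS(a_j)$ and $S(b)=\bigcup_jS(b_j)$ are disjoint subsets of
$W$. The sets $E_i=\bigcup_jE_i^j$ for $i\leq k$, followed by $E_{k+1}=\{x\}$,
form a chain for $(S(a),S(b))$. This proves $(A_{k+1})$. In the same way, $(B_0)$
holds and $(A_k)$ implies $(B_{k+1})$.

\medskip
Suppose now that $(A,B)$ is not tame on $Z$. By lemma \ref{deriv}, no $D_k$ is
empty. Every $D_k$ is then infinite, since $D_{k+1}$ is empty when $D_k$ is
finite. Lemma \ref{disj} gives pairwise disjoint open sets $W_k$ such that $W_k$
meets $D_{k+1}$, and therefore meets $\Delta_A^k$. Apply $(A_k)$ in $W_k$ for each
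$k$, rescale the resulting elements and add them up. We obtain $a\in A$ and
$b\in B$ whose supports are disjoint and have arbitrarily long chains. By lemma
\ref{chain} and corollary \ref{elem}, $a\otimes b$ lies in $\cJ(A,B)$ but not in
$\cI(A,B)$, contrary to the hypothesis.
\end{proof}

\subsection{The separable case}

\begin{prop}\label{sep}
If $A$ and $B$ are separable and $\cI(A,B)=\cJ(A,B)$, then $(A,B)$ is tame on
$X$.
\end{prop}
\begin{proof}
Choose strictly positive elements $a\in A$ and $b\in B$. Their supports $S=S(a)$
and $T=S(b)$ are the sets where $A$ and $B$ have non-zero fibres. They are the
increasing unions of the compact sets
$$S_k=\{x:\|a_x\|\geq1/k\},\qquad T_k=\{x:\|b_x\|\geq1/k\}\qquad(k\geq1).$$
Put $\Omega_k=S_k\cup T_k$, $\Omega=S\cup T$ and $Z=S\cap T$.

Consider the sets $N_c=\{x:\|c_x\|\geq1/2\}$, where $c$ runs through countable
dense subsets of $A$ and of $B$. They form a countable network of $\Omega$.
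Indeed, let $W$ be a neighbourhood of a point $x$, say $x\in S$. Take $c'\in A$
with $\|c'_x\|=1$ and $S(c')\subset W$. If $\|c-c'\|<1/2$, then
$x\in N_c\subset W$. Consequently every subspace of $\Omega$ is separable, and
every compact subspace is metrizable (\cite{en}, theorem 3.1.19). In particular,
locally compact subspaces of $\Omega$ are first countable.

\medskip
{\sl Step 1: $Z$ is a finite union of subspaces with property $(*)$.}
Let $\tau$ be the topology on $\Omega$ in which a set is closed when its trace on
each $\Omega_k$ is closed. It is finer than the topology induced by $X$. It is
sequential, being a quotient of the topological sum of the metrizable spaces
$\Omega_k$, so it has property $(*)$. Unless $\tau$ is mentioned, topological
terms refer to $X$.

Let $H$ be the Banach space of bounded $\tau$-continuous functions
$\Omega\to\C$, that is, of bounded functions which are continuous on each
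$\Omega_k$. If $G$ is $\tau$-closed and $x\in\Omega\setminus G$, successive Tietze
extensions from $\Omega_k$ to $\Omega_{k+1}$ produce $h\in H$ with $h=0$ on $G$
and $h(x)=1$. Hence $\tau$ is the weak topology defined by $H$.

Fix $h\in H$, and choose $h_k\in C(X)$ equal to $h$ on $\Omega_k$ with
$\|h_k\|\leq\|h\|$. For $l\geq k$ we have $\|h_ka-h_la\|\leq2\|h\|/k$ by
(\ref{norms}). So $h_ka$ converges to an element $a^h\in A$, and
$a^h_x=h(x)a_x$ for $x\in\Omega$. Define $b^h\in B$ in the same way. The tensor
$$a\otimes b^h-a^h\otimes b=(a,-a^h)\odot(b^h,b)^t$$
lies in $\cJ(A,B)=\cI(A,B)$, so it has a piecewise continuous admissible field
$P$. For $x\in Z$, the two spaces $K_x$ and $L_x$ attached to this tensor are both
equal to the line spanned by $(h(x),1)^t$. Thus $P(x)$ is the projection onto this
line, and $h(x)=P_{12}(x)/P_{22}(x)$. We have shown:
\begin{quote}
$(\dagger)$ for each $h\in H$ there is a stratification $(F_k)_{0\leq k\leq r}$
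such that $h$ is continuous on every set $Z\cap(F_k\setminus F_{k+1})$.
\end{quote}

We now make the stratification independent of $h$. Put $G_0=X$. Given $G_k$, let
$\Gamma_k$ be the set of points of $G_k\cap Z$ at which the restriction to
$G_k\cap Z$ of some $h\in H$ is discontinuous, and put
$G_{k+1}=\overline{\Gamma_k}$. Choose a countable dense subset $\Gamma_k'$ of
$\Gamma_k$. For $x\in\Gamma_k'$, the functions whose restriction to $G_k\cap Z$ is
continuous at $x$ form a proper closed subspace of $H$. By Baire's theorem, some
$h\in H$ avoids all these subspaces, for all $k$ and all $x\in\Gamma'_k$.

Let $(F_k)_{0\leq k\leq r}$ be given by $(\dagger)$ for this $h$. If
$G_k\subset F_k$, the restriction of $h$ to $G_k\cap Z$ is continuous at every
point outside $F_{k+1}$. Then $\Gamma_k'\subset F_{k+1}$, and so
$G_{k+1}\subset F_{k+1}$. By induction, $G_r=\emptyset$. Hence $Z$ is the union of
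the sets $Z\cap(G_k\setminus G_{k+1})$, $k<r$. On each of them, all the functions
of $H$ are continuous, so the topology induced by $X$ agrees with $\tau$. These
sets therefore have property $(*)$.

\medskip
{\sl Step 2: $(A,B)$ is tame on a constructible set $C\supset Z$.}
By step 1 and proposition \ref{nec}, $Z$ is a finite union of sets $E$ over each
of which $A$ or $B$ is continuous. Fix such an $E$, and suppose for instance that
$A$ is continuous over it. Each $x\in E$ has an open neighbourhood $U_x$ in $X$
such that $\|a_y\|\geq\|a_x\|/2>0$ for $y\in U_x\cap E$. By upper semi-continuity,
this inequality persists on $U_x\cap\overline E$. So the locally closed set
$$Y_E=\overline E\cap\bigcup_{x\in E}U_x$$
satisfies $E\subset Y_E\subset\Omega$. It is locally compact, hence first
countable, and proposition \ref{nec} shows that $(A,B)$ is tame on $Y_E$. Since
$Y_E$ is constructible, it is a finite union of constructible sets over which $A$
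or $B$ is continuous. The same is then true of $C=\bigcup_EY_E$.

\medskip
{\sl Step 3: the complement of $C$.}
As $\Omega_k$ is metrizable, there are $f_k,g_k\in C(X)$ with values in $[0,1]$
whose zero sets meet $\Omega_k$ exactly in $T_k$ and in $S_k$ respectively. Put
$$a'=\sum_k2^{-k}f_k\,(a-1/k)_+,\qquad b'=\sum_k2^{-k}g_k\,(b-1/k)_+.$$
All terms are positive, so
$$S\setminus T\subset S(a')\subset\bigcup_k(S_k\setminus T_k),\qquad
T\setminus S\subset S(b')\subset\bigcup_l(T_l\setminus S_l).$$
The sets $S_k\setminus T_k$ and $T_l\setminus S_l$ are disjoint, because
$S_k\subset S_l$ if $k\leq l$ and $T_l\subset T_k$ if $l\leq k$. Hence
$a'\otimes b'\in\cJ(A,B)=\cI(A,B)$. By corollary \ref{elem}, some constructible
set $C'$ contains $S\setminus T$ and misses $T\setminus S$. Since
$S\cap T\subset C$, the fibres of $B$ are zero over $C'\setminus C$, and those of
$A$ are zero over $X\setminus(C\cup C')$. Together with step 2, this shows that
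$(A,B)$ is tame on $X$.
\end{proof}

Theorem \ref{main} is now proved. It also identifies the algebras which can
replace the continuous field in \cite{bl}, proposition 3.1.

\begin{cor}\label{one}
Let $A$ be a $C(X)$-algebra, and suppose that $X$ is countably tight or that $A$
is separable. The following assertions are equivalent:
\begin{enumerate}
\item $\cI(A,B)=\cJ(A,B)$ for every $C(X)$-algebra $B$;
\item $\cI(A,A)=\cJ(A,A)$;
\item $X$ is a finite union of locally closed sets over which $A$ is continuous.
\end{enumerate}
\end{cor}
\begin{proof}
Clearly $1\Rightarrow2$. Theorem \ref{main} with $B=A$ gives $2\Rightarrow3$, and
proposition \ref{suff} gives $3\Rightarrow1$.
\end{proof}

\rem{Remarks:} {\bf 1.} Let $q:Y\to X$ be a continuous map of compact metrizable
spaces, and let $A=C(Y)$. For $t\geq0$ we have
$\{x:\|a_x\|>t\}=q(\{|a|>t\})$. So $A$ is continuous over $E$ if and only if
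$q^{-1}(E)\to E$ is open. Corollary \ref{one} then says that the natural map
$$C(Y)\otimes_{alg,C(X)}C(Y)\longrightarrow C(Y\times_XY)$$
is injective if and only if $q$ is open over each stratum of some stratification
of $X$.

\medskip\noindent
{\bf 2.} Let $A$ and $B$ be \Cs-subalgebras of $L^\infty([0,1])$, each containing
$C([0,1])$ and the functions $1_{[0,t]}$ for a dense set of $t\in\,]0,1[$. The
fibre norm of $1_{[0,t]}$ is discontinuous at $t$, so $D_k([0,1])=[0,1]$ for all
$k$. Hence $A\otimes_{alg,C([0,1])}B$ has no \Cs-norm. This applies in particular
to $A=B=L^\infty([0,1])$.

\section{The base space}\label{bases}

Put $X^{(0)}=X$, and let $X^{(k+1)}$ be the set of non-isolated points of
$X^{(k)}$. For $S\subset X$, let $c_0(S)$ be the \Cs-algebra of functions
vanishing at infinity on the discrete set $S$, with $C(X)$ acting by pointwise
multiplication. For $a\in c_0(S)$, the norm $\|a_x\|$ equals $|a(x)|$ if $x\in S$
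and $0$ otherwise. Blanchard's example over $[0,1]$ is made of two such algebras.
They suffice to produce an example over every space which carries one.

\begin{prop}\label{height}
For a compact Hausdorff space $X$, the following assertions are equivalent:
\begin{enumerate}
\item $\cI(A,B)=\cJ(A,B)$ for all $C(X)$-algebras $A$ and $B$;
\item $\cI(A,B)=\cJ(A,B)$ for all separable commutative $C(X)$-algebras $A$ and
$B$;
\item $X^{(r)}=\emptyset$ for some integer $r$.
\end{enumerate}
\end{prop}
\begin{proof}
The implication $1\Rightarrow2$ is trivial. If 3 holds, the sets $X^{(k)}$ form a
stratification with discrete strata. Every pair is then tame on $X$, and
proposition \ref{suff} gives 1.

To prove $2\Rightarrow3$, we claim that an open set $W$ which meets $X^{(k)}$
contains pairwise disjoint non-empty countable sets $E_0,\dots,E_k$ with
$E_{i+1}\subset\overline{E_i}$. This is clear for $k=0$. Assume it for $k$, and
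let $W$ meet $X^{(k+1)}$. Choose an open set $W'$ meeting $X^{(k+1)}$ with
$\overline{W'}\subset W$. As $W'\cap X^{(k)}$ is infinite, lemma \ref{disj} gives
a sequence of pairwise disjoint open sets $W_j\subset W'$ which meet $X^{(k)}$.
The induction hypothesis provides sets $E_0^j,\dots,E_k^j$ in each $W_j$. Pick
$y_j\in E_k^j$ and a cluster point $x$ of the sequence $(y_j)$. Then $x$ lies in
$W$ and in none of the $W_j$. The sets $E_i=\bigcup_jE_i^j$ for $i\leq k$ and
$E_{k+1}=\{x\}$ have the required properties.

Suppose now that no $X^{(k)}$ is empty, so that all of them are infinite. By
lemma \ref{disj} there are pairwise disjoint open sets $W_k$ meeting $X^{(k)}$.
Apply the claim in each $W_k$. Let $S$ be the union of all the resulting sets
$E_i$ with $i$ even, and $T$ the union of those with $i$ odd. Then $S$ and $T$ are
countable and disjoint, and $(S,T)$ has arbitrarily long chains. Take
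$A=c_0(S)$, $B=c_0(T)$ and nowhere vanishing functions $a\in A$, $b\in B$. By
lemma \ref{chain} and corollary \ref{elem}, $a\otimes b$ lies in $\cJ(A,B)$ but
not in $\cI(A,B)$.
\end{proof}

\begin{cor}\label{vn}
If $C(X)$ is an infinite-dimensional von Neumann algebra, there are commutative
$C(X)$-algebras $A$ and $B$ such that $\cI(A,B)\neq\cJ(A,B)$.
\end{cor}
\begin{proof}
The algebra $C(X)$ contains a unital copy of $\ell^\infty$, hence of $C([0,1])$.
So there is a continuous surjection $q:X\to[0,1]$. Suppose that
$q(X^{(k)})=[0,1]$. Given $t\in[0,1]$, lift to $X^{(k)}$ a sequence of distinct
points tending to $t$. An accumulation point of the lifts lies in
$X^{(k+1)}\cap q^{-1}(t)$. By induction, $q(X^{(k)})=[0,1]$ for all $k$, and
proposition \ref{height} applies.
\end{proof}

\rem{Remark:} By corollary \ref{sub}, the two ideals remain distinct if $A$ and
$B$ are replaced by the algebras $A+C(X)$ and $B+C(X)$ of \cite{bl},
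definition 1.1, which contain $C(X)$ as a unital central subalgebra.

It is stated in \cite{bl} (beginning of section 3, and remark 2 after
proposition 3.1) that the two ideals always coincide when $C(X)$ is a von Neumann
algebra, with references to \cite{gm} and to lemma 10 of \cite{gl}. Corollary
\ref{vn} shows that the statement made there needs an additional hypothesis on
the algebras. The argument of that remark relies on the continuity of the
functions $x\mapsto\|a_x\|$. This holds for a von Neumann algebra over its centre
\cite{gl}, but it fails for $c_0(\{x\})$ whenever the point $x$ is not isolated.

\section{The countability assumptions}\label{sharp}

Let $S$ be a non-empty completely regular Hausdorff space without isolated points.
Put $X=\beta S$ and $A=B=c_0(S)$. The fibre norm of the characteristic function of
a point $s\in S$ is discontinuous at $s$. Hence $D_k(X)=X$ for all $k$, and
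assertions 3 and 4 of theorem \ref{main} fail. Two choices of $S$ show the limits
of that theorem.

\begin{prop}
In theorem \ref{main}, the implication $2\Rightarrow3$ is false for general $X$,
$A$ and $B$. The implication $5\Rightarrow2$ is false for general $X$, even if $A$
and $B$ are separable.
\end{prop}
\begin{proof}
First let $S=\{0,1\}^{\omega_1}$, where a basic open set is obtained by
prescribing countably many coordinates. This space is Hausdorff and
zero-dimensional, and it has no isolated points. Its countable subsets are
discrete, since countably many coordinates distinguish their points. By corollary
\ref{sub}, a tensor in $\cJ(A,A)$ lies in $\cJ(A_0,A_0)$, where $A_0=c_0(S_0)$ for
some countable $S_0\subset S$. Being discrete, $S_0$ is locally closed in $X$. The
algebra $A_0$ is continuous over $S_0$, and its fibres are zero elsewhere. By
proposition \ref{suff}, the tensor lies in $\cI(A_0,A_0)\subset\cI(A,A)$. So 2
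holds and 3 does not.

Next, van Douwen \cite{vd} constructed a countable regular Hausdorff space $S$
whose topology is maximal among the topologies without isolated points. It is
completely regular, being regular and Lindel\"of. A dense subset of $S$ meets
every non-empty open set in an infinite set, so declaring it open creates no
isolated point. By maximality, every dense subset is open. Hence every
$E\subset S$ is locally closed in $S$, since it is the intersection of its
closure $\overline E$ in $S$ with the dense set $E\cup(S\setminus\overline E)$.
Thus $E$ is the trace on $S$ of a locally closed subset of $X$.

For this $S$, the supports of the elements of $A$ are subsets of $S$, so any two
disjoint supports are separated by a constructible set. By corollary \ref{elem},
assertion 5 holds. But $A$ is separable and 3 fails, so 2 fails by proposition
\ref{sep}.
\end{proof}

\begin{thebibliography}{99}

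\bibitem{bl} E.~Blanchard, {\it Tensor products of $C(X)$-algebras over $C(X)$},
Ast\'erisque {\bf 232} (1995), 81--92; arXiv:math/0012125.

\bibitem{ch} A.~Chirvasitu, {\it Symmetric monoidal categories of
conveniently-constructible Banach bundles}, arXiv:2406.11221.

\bibitem{vd} E.K.~van Douwen, {\it Applications of maximal topologies}, Topology
Appl. {\bf 51} (1993), 125--139.

\bibitem{dttw} A.~Dow, M.G.~Tkachenko, V.V.~Tkachuk and R.G.~Wilson,
{\it Topologies generated by discrete subspaces}, Glasnik Mat. {\bf 37} (2002),
187--210.

\bibitem{en} R.~Engelking, {\it General Topology}, Heldermann, Berlin, 1989.

\bibitem{gm} T.~Giordano and J.A.~Mingo, {\it Tensor products of \Cs-algebras
over abelian subalgebras}, J. London Math. Soc. (2) {\bf 55} (1997), 170--180.

\bibitem{gl} J.~Glimm, {\it A Stone--Weierstrass theorem for \Cs-algebras}, Ann.
of Math. {\bf 72} (1960), 216--244.

\bibitem{hr} E.~Hewitt and K.A.~Ross, {\it Abstract Harmonic Analysis II},
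Springer, 1970.

\bibitem{ka} G.G.~Kasparov, {\it Equivariant $KK$-theory and the Novikov
conjecture}, Invent. Math. {\bf 91} (1988), 147--201.

\bibitem{kl} A.S.~Kechris and A.~Louveau, {\it A classification of Baire class 1
functions}, Trans. Amer. Math. Soc. {\bf 318} (1990), 209--236.

\bibitem{mvn} F.J.~Murray and J.~von Neumann, {\it On rings of operators}, Ann.
of Math. {\bf 37} (1936), 116--229.

\bibitem{ta} M.~Takesaki, {\it On the cross-norm of the direct product of
\Cs-algebras}, T\^ohoku Math. J. {\bf 16} (1964), 111--122.

\end{thebibliography}

\end{document}
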